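# Pricing with Production Costs, One Jump at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

A seller posts item prices to buyers who arrive online with arbitrary combinatorial valuations, and each further copy of an item costs at least as much to produce as the last. Blum, Gupta, Mansour and Sharma showed that, up to an additive loss, the seller can obtain a logarithmic fraction of the optimal welfare for every cost curve, and a constant fraction for linear, polynomial and logarithmic curves.

We give a shorter proof. The inequality that a price curve must satisfy is linear in the prices and costs together. A non-decreasing cost curve is a non-negative combination of steps, and for a single step, geometric prices satisfy the inequality by a telescoping sum. Adding up these prices gives a closed-form scheme with a better ratio and a smaller additive loss. The same lemma replaces the analysis of the original smoothing algorithm and removes its convexity assumption. We also shorten the reduction from profit to welfare.

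# 1 Introduction

Many goods are neither free to copy nor strictly rationed: more can be made, at a rising price. Blum, Gupta, Mansour and Sharma (2011), henceforth BGMS, introduced a model of online combinatorial pricing for such goods. Each of $n$ items has a non-decreasing marginal cost curve. Buyers arrive one by one, see the current prices, and take their favorite bundles. The seller wants to maximize either the social welfare (the buyers' values less the cost of production) or the profit.

Low prices hand the cheap copies to early buyers who barely want them, while high prices turn away good sales. The main theorem of BGMS says that these risks can be balanced for *every* cost curve, losing only a logarithmic factor and the cost of logarithmically many initial copies. In this work we show that it is enough to prove this for a curve with a single jump.

## 1.1 Our Results and Techniques

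The proof of BGMS for arbitrary curves cuts the copies into blocks and uses doubling prices inside each block. It sells the copies in order of price, so that the blocks interleave. It then charges each block to the profit of the preceding one, treating the first block separately.

We cut the curve horizontally instead. If the cost rises by $\Delta_j$ after copy $j$, we phase that rise into the price geometrically over the first $j$ copies, and we add up the contributions of all the jumps:

$$\pi(k)=c(1)+\sum_j \Delta_j\cdot\min\bigl\{1,\ (1+\tau/j)^{k-1-j}\bigr\}.$$

Here $\tau$ is the logarithmic ratio we aim for. Each jump pays for itself, so no two parts of the curve are ever compared. The main result, Theorem 4.3, improves the ratio in [BGMS, Theorem 4.2] by a factor of four and drops a factor of $\tau$ from its additive term. Its whole proof consists of Sections 2.1, 4.1 and 4.2.

The other sections recover the remaining guarantees.

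- Section 3 gives the constant ratios for linear, polynomial and logarithmic curves. The original arguments here were already short, and we include this case for completeness.
- Section 5 gives one scheme that is logarithmic in general and constant on polynomials. BGMS obtain this for convex curves with a right-to-left smoothing procedure and more than a dozen lemmas. We only need to finish phasing in jump $j$ by copy $j/2$.
- Section 6 reduces profit maximization to welfare maximization.

We read each guarantee of BGMS as asserting that a pricing scheme with the stated bound exists; our schemes in Sections 4–6 differ from theirs. No result from the literature is assumed. One parameter in their Theorem 4.2 must be measured from the cost of the first copy, as they do in their Section 5. Appendix A shows that the statement is false otherwise.

## 1.2 Related work

Geometrically increasing prices for limited supply go back to Awerbuch, Azar and Plotkin (1993) and Bartal, Gonen and Nisan (2003). Our prices for a single step are of this standard kind; compare the $k$-search thresholds of Lorenz, Panagiotou and Steger (2009). The reduction to one inequality per item is the Structural Lemma of BGMS, which we reprove.

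The closest later work is that of Huang and Kim (2015). Using convex duality, they characterize the optimal ratio for divisible goods through a differential inequality. For indivisible goods they improve the constants for polynomial and concave marginal costs, and they also treat limited supply. Tan et al. (2020) find optimal prices for one divisible resource by solving boundary value problems. Tan et al. (2023) find optimal thresholds for one indivisible good by solving systems of nonlinear equations. These works seek the exact best ratio for a given curve, whereas we seek one explicit bound for all curves.

Analyzing an online algorithm one threshold at a time is a familiar idea. For example, Devanur et al. (2016) integrate exponential dual prices over levels of *value* in ad allocation. To our knowledge, applying it to the jumps of the production cost is new, as are the resulting prices.

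# 2 Model, Notation, and Definitions

There are $n$ items and $m$ buyers. Copy $k$ of item $i$ costs $c_i(k)$ to produce, where $0\le c_i(1)\le c_i(2)\le\cdots$; copies after the first may have infinite cost. Buyer $b$ has an arbitrary real valuation $v_b$ on sets of items, with $v_b(\emptyset)=0$. The seller knows $n$, $m$ and the costs.

A *schedule* for item $i$ is a sequence of prices $\pi_i(1),\pi_i(2),\dots$. When $x$ copies have been sold, the item is offered at $\pi_i(x+1)$. Each buyer takes a set that maximizes her value minus its price, with ties broken arbitrarily.

We write $W(\mathsf{alg})$ for the resulting welfare and $W(\mathsf{opt})$ for the largest welfare of any allocation. The algorithm sells $x_i$ copies of item $i$, earning $\mathsf{profit}_i=\sum_{k\le x_i}(\pi_i(k)-c_i(k))$, and $\mathsf{opt}$ allocates $\lambda_i$ copies. We drop the index $i$ when discussing one item, and $\log$ is to base 2.

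## 2.1 Structural Lemma

Call a schedule $\pi$ *$(\alpha,\beta)$-good* for a curve $c$ if $\pi$ is non-decreasing, $\pi\ge c$, and for all integers $x,\lambda\ge0$,

$$\sum_{k=1}^{\lambda}\bigl(\pi(x+1)-c(k)\bigr)\ \le\ \alpha\sum_{k=1}^{x}\bigl(\pi(k)-c(k)\bigr)+\beta. \tag{1}$$

A good schedule remains good if $\alpha$ or $\beta$ is increased. For fixed $\alpha$, inequality (1) is linear in $(\pi,c,\beta)$. It is also unchanged when a common constant is added to $\pi$ and $c$.

**Lemma 2.1** (BGMS). *If $\alpha\ge1$ and each $\pi_i$ is $(\alpha,\beta_i)$-good for $c_i$, then $W(\mathsf{alg})\ge0$ and*

$$W(\mathsf{opt})\le\alpha\,W(\mathsf{alg})+\sum_i\beta_i .$$

*Proof.* Let $u_b\ge0$ be the best utility available to buyer $b$ at the prices she sees, and let $S_b^*$ be her set in $\mathsf{opt}$. Prices never fall, so $v_b(S_b^*)\le u_b+\sum_{i\in S_b^*}\pi_i(x_i+1)$. Sum over the buyers, subtract the production cost of $\mathsf{opt}$, and apply (1):

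$$W(\mathsf{opt})\le\sum_b u_b+\sum_i\sum_{k=1}^{\lambda_i}\bigl(\pi_i(x_i+1)-c_i(k)\bigr)\le\sum_b u_b+\alpha\sum_i\mathsf{profit}_i+\sum_i\beta_i. \tag{2}$$

Finally, $W(\mathsf{alg})=\sum_b u_b+\sum_i\mathsf{profit}_i$, and all of these terms are non-negative. ∎

# 3 Algorithm: Pricing at twice the index

For the three natural families of curves we keep the schedule of BGMS, $\pi(k)=c(2k)$. We check (1) one sale at a time, as in the local analysis of Huang and Kim. Sections 4 and 5 do not depend on this section.

**Theorem 3.1.** *The schedule $\pi(k)=c(2k)$ is*

- *$(5,\ a)$-good for $c(k)=ak+b$;*
- *$(2/\ln\frac32,\ 1)$-good for $c(k)=\ln(1+k)$;*
- *$(4ed,\ 2(d+1)^{d+1}c(2))$-good for $c(k)=ak^d$ with $d\ge1$, and for polynomials of degree at most $d$ with non-negative coefficients.*

Lemma 2.1 turns these into welfare guarantees. The corresponding pairs in [BGMS, Section 3.1] are $(6,a)$, $(2/\ln\frac32,3)$ and $(12d,\,2(d+2)^{d+1}c(2))$.

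*Proof.* Put $\Delta_j=c(j+1)-c(j)$. The left side of (1) is at most

$$A(x):=\sum_{k\le 2x+1}\bigl(c(2x+2)-c(k)\bigr)=\sum_{j\le 2x+1}j\Delta_j .$$

Hence $\pi$ is $(\alpha,A(D-1))$-good provided that, for all $k\ge D$,

$$2k\,\Delta_{2k}+(2k+1)\Delta_{2k+1}\le\alpha\bigl(c(2k)-c(k)\bigr). \tag{3}$$

For linear costs take $D=1$. Then (3) reads $(4k+1)a\le5ka$, and $A(0)=a$.

For logarithmic costs take $D=1$, and use $j\Delta_j\le1$ and $c(2k)-c(k)\ge\ln\frac32$.

For $c(k)=ak^d$ take $D=\lceil d\rceil$. By the mean value theorem and $(1+1/k)^d\le e$, the left side of (3) is at most

$$(2k+2)\bigl(c(2k+2)-c(2k)\bigr)\le 2d\,c(2k+2)\le 2ed\,c(2k)\le4ed\bigl(c(2k)-c(k)\bigr).$$

Also $A(D-1)\le 2D\,c(2D)=2D^{d+1}c(2)$. Polynomials follow by the linearity of (1). ∎

# 4 Arbitrary Increasing Cost Functions

We now prove the main theorem. As in BGMS, let

$$U_{max}=\max_{b}\max_S\Bigl(v_b(S)-\sum_{i\in S}c_i(1)\Bigr),$$

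and suppose the seller is given an estimate $Z\in(U_{max},U_{max}/\epsilon]$. In particular, $\epsilon Z\le U_{max}\le W(\mathsf{opt})$. Define

$$\ell_i=\max\{k\le m:\ c_i(k)\le c_i(1)+Z\},\qquad \tau_i=\lceil\log(4n\ell_i/\epsilon)\rceil .$$

## 4.1 Algorithm

Fix an item, and cap its cost curve by setting

$$\bar c(k)=\min\{c(k),\ c(\ell+1),\ c(1)+Z\}.$$

The capped curve agrees with $c$ on the first $\ell$ copies and is constant from copy $\ell+1$ on. Its jumps $\Delta_j=\bar c(j+1)-\bar c(j)$, for $1\le j\le\ell$, are non-negative and sum to at most $Z$. Let $s_j(k)$ be the step that equals $0$ for $k\le j$ and $1$ for $k>j$. We obtain the prices by replacing each step with a function $r_j$ that rises gradually:

$$\bar c(k)=c(1)+\sum_{j=1}^{\ell}\Delta_j\,s_j(k),\qquad \pi(k)=c(1)+\sum_{j=1}^{\ell}\Delta_j\,r_j(k). \tag{4}$$

The algorithm of this section takes

$$r_j(k)=\min\bigl\{1,\ (1+\tau/j)^{k-1-j}\bigr\}. \tag{5}$$

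It suffices to analyze the capped curves.

**Observation 4.1.** *If $\alpha\ge1$ and each $\pi_i$ is $(\alpha,\ \beta_i+\frac{\epsilon Z}{4n})$-good for $\bar c_i$, then under the true costs $W(\mathsf{alg})\ge0$ and*

$$\alpha\,W(\mathsf{alg})\ge\tfrac34W(\mathsf{opt})-\sum_i\beta_i .$$

*Proof.* Copy $\ell_i+1$ is never sold. If $\ell_i=m$, there are too few buyers. Otherwise its price is at least $c_i(1)+Z$. Every item is priced at or above the cost of its first copy, so any set containing this copy has utility at most $U_{max}-Z<0$.

Capping therefore leaves $W(\mathsf{alg})$ unchanged. It cannot lower $W(\mathsf{opt})$, since $\bar c_i\le c_i$. Now apply Lemma 2.1 to the capped curves and use $\epsilon Z\le W(\mathsf{opt})$. ∎

## 4.2 Analysis

Call $r_j$ a *ramp of rate $\alpha$* if it is non-decreasing, takes values in $[0,1]$, equals $1$ for $k>j$, and satisfies $r_j(k+1)\le(1+\alpha/j)\,r_j(k)$ for all $k$. The functions (5) are ramps of rate $\tau$. The analysis rests on one lemma.

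**Lemma 4.2.** *Let $\pi$ be given by (4), with ramps of rate $\alpha$, and put $\Phi(k)=\sum_j j\,\Delta_j\,r_j(k)$. Then for all $x,\lambda\ge0$,*

$$\sum_{k=1}^{\lambda}\bigl(\pi(x+1)-\bar c(k)\bigr)\ \le\ \Phi(x+1)\ \le\ \alpha\sum_{k=1}^{x}\bigl(\pi(k)-\bar c(k)\bigr)+\Phi(1).$$

*In particular, $\pi$ is $(\alpha,\Phi(1))$-good for $\bar c$.*

We first derive the main theorem from it.

**Theorem 4.3.** *For arbitrary non-decreasing cost curves and arbitrary valuations, the prices given by (4) and (5) achieve*

$$W(\mathsf{alg})\ \ge\ \frac{\frac34W(\mathsf{opt})-\frac12\sum_i\bigl(c_i(\tau_i)-c_i(1)\bigr)}{\max_i\tau_i}.$$

Since $W(\mathsf{alg})\ge0$, this implies the bound of [BGMS, Theorem 4.2], which is

$$W(\mathsf{alg})\ \ge\ \frac{\frac12W(\mathsf{opt})-\sum_i\tau_i\bigl(c_i(\tau_i)-c_i(1)\bigr)}{4\max_i\tau_i}.$$

**Proof of Theorem 4.3:** We bound $\Phi(1)=\sum_j\Delta_j\cdot j\,(1+\tau/j)^{-j}$.

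- For $j<\tau$, the coefficient of $\Delta_j$ is at most $j2^{-j}\le\frac12$. These jumps total at most $c(\tau)-c(1)$.
- For $j\ge\tau$, we have $(1+\tau/j)^j\ge2^\tau$, because $1+z\ge2^z$ on $[0,1]$. The coefficient is then at most $\ell\,2^{-\tau}\le\frac{\epsilon}{4n}$. These jumps total at most $Z$.

Thus $\Phi(1)\le\frac12\bigl(c(\tau)-c(1)\bigr)+\frac{\epsilon Z}{4n}$. Lemma 4.2 and Observation 4.1, with $\alpha=\max_i\tau_i$, give the theorem. ∎

It remains to prove the lemma.

**Proof of Lemma 4.2:** Consider a single step. For every $k$,

$$j\bigl(r_j(k+1)-r_j(k)\bigr)\le\alpha\bigl(r_j(k)-s_j(k)\bigr).$$

For $k\le j$ this is the growth condition on the ramp, and for $k>j$ both sides vanish. Therefore

$$\sum_{k=1}^{\lambda}\bigl(r_j(x+1)-s_j(k)\bigr)\ \le\ j\,r_j(x+1)\ \le\ \alpha\sum_{k=1}^{x}\bigl(r_j(k)-s_j(k)\bigr)+j\,r_j(1).$$

The first inequality holds because the terms with $k\le j$ equal $r_j(x+1)\ge 0$ and the others are at most $0$. The second is the previous display summed over $k\le x$.

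Multiply by $\Delta_j$ and sum over $j$. Finally, $\pi$ is non-decreasing and $\pi\ge\bar c$, because each $r_j$ is non-decreasing and $r_j\ge s_j$. ∎

# 5 Smoothing Algorithm

We next give a single scheme that has a logarithmic ratio on all curves and a constant ratio on polynomial ones.

## 5.1 Intuition

Pricing at twice the index charges for jump $j$ all at once, just after copy $j/2$. The scheme of Section 4 phases the jump in, but finishes only after copy $j$. Lemma 4.2 allows us to do both: phase the jump in, and finish by copy $j/2$. The price of copy $k$ is then at least $\bar c(2k)$, and jumps beyond $3k$ contribute almost nothing to it.

## 5.2 The smoothing algorithm

Let $B=\lceil12\log(4n\ell/\epsilon)\rceil$, as in BGMS. Use the prices (4) with the following ramps of rate $B$:

$$r_j(k)=\min\bigl\{1,\ (1+B/j)^{k-1-\lfloor j/2\rfloor}\bigr\}. \tag{6}$$

## 5.3 The Analysis

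**Theorem 5.1.** *For arbitrary non-decreasing cost curves, the prices given by (4) and (6) achieve*

$$W(\mathsf{alg})\ \ge\ \frac{\frac34W(\mathsf{opt})-\sum_iB_i\bigl(c_i(B_i)-c_i(1)\bigr)}{\alpha} \tag{7}$$

*with $\alpha=\max_iB_i$. If every curve is $c_i(k)=(k-1)^d$ with $d\ge1$, the same prices also achieve (7) with $\alpha=4(d+1)(5/3)^{d+1}$.*

The first claim implies [BGMS, Corollary 5.6]. That result assumes convex curves with $c_i(1)=0$, and has $\frac12$ in place of $\frac34$ and $12\max_iB_i$ in place of $\alpha$.

The second claim implies [BGMS, Theorem 5.15], whose bound is

$$W(\mathsf{alg})\ \ge\ \frac{W(\mathsf{opt})-18\sum_iB_i\,c_i(B_i)}{18(d+1)(27/16)^{d+1}}.$$

To see this, multiply the numerator and denominator of (7) by $\frac43$ and note that $\frac53<\frac{27}{16}$. We do not need their side conditions on $B_i$, $\ell_i$ and $m$.

*Proof.* Fix $k$ and let $y=\max\{3k,B\}$. For $j\ge y$, the exponent in (6) is at most $k-j/2\le-j/6$. Hence $r_j(k)\le(1+B/j)^{-j/6}\le2^{-B/6}\le\frac{\epsilon}{4n\ell}$. Using $r_j(k)\le1$ for $j<y$, we get

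$$\Phi(k)\le y\bigl(c(y)-c(1)\bigr)+\frac{\epsilon Z}{4n}. \tag{8}$$

For $k=1$ we have $y=B$, so Lemma 4.2 and Observation 4.1 give the first claim.

Now let $c(k)=(k-1)^d$. By Observation 4.1, it suffices to verify (1) for $\bar c$ with the stated $\alpha$ and with $\beta=B\,c(B)+\frac{\epsilon Z}{4n}$. Note that $r_j(k)=1$ whenever $j<2k$. So $\pi(k)\ge\bar c(2k)$, and $\pi$ is constant from copy $\lfloor\ell/2\rfloor+1$ on. We may therefore assume $2x\le\ell$. By Lemma 4.2, the left side of (1) is at most $\Phi(x+1)$.

*Few copies: $3x+3\le B$.* Then (8) gives $\Phi(x+1)\le\beta$.

*Many copies: $3x+3>B$.* Since $B\ge24$, we have $x\ge8$ and so $\ell\ge16$. This gives $B\ge72$ and so $x\ge24$, whence $3x+3\le\frac53(2x-2)$. The profit satisfies

$$\sum_{k\le x}\bigl(\pi(k)-\bar c(k)\bigr)\ge\sum_{k\le x}\bigl(c(2k)-c(k)\bigr)\ge(2^d-1)\sum_{k\le x}(k-1)^d\ge\frac{(2x-2)^{d+1}}{4(d+1)}.$$

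By (8), $\Phi(x+1)\le(3x+3)^{d+1}+\frac{\epsilon Z}{4n}$, which is at most $\alpha$ times the profit, plus $\beta$. ∎

# 6 Profit Maximization

The reduction of BGMS, which builds on Awerbuch, Azar and Meyerson (2003), starts from two algorithms.

1. Algorithm $A$ gives schedules $\omega_i\ge c_i$ such that $W(\mathsf{opt})\le\rho\,W(A)+\beta$ on every sequence of buyers.
2. Algorithm $R$ draws a random non-negative price vector $t$ for one buyer in a market without costs. For every valuation $v$ it guarantees $\max_Sv(S)\le\mu\,\mathbb E[t(S_t)]+\kappa$, where $S_t$ is the set bought and $t(S)=\sum_{i\in S}t_i$. If $R$ needs a strict upper bound on $\max_Sv(S)$, we are given such a bound on $U_{max}$.

**Theorem 6.1.** *Charge each buyer the current prices of $A$ plus a fresh surcharge vector drawn from $R$. On every fixed sequence of $m$ buyers, the expected profit is at least*

$$\frac{W(\mathsf{opt})-\beta-\kappa m}{\max\{\rho,\mu\}}.$$

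This implies [BGMS, Theorem 6.1], whose bound is $(W(\mathsf{opt})-O(\beta+\kappa m))/O(\rho+\mu)$. Like the earlier proofs, ours runs $A$ on fictitious buyers. Choosing their valuations to be the prices themselves removes the need to split the buyers into classes.

*Proof.* Fix a run. Let $q_b(S)$ be the price of $S$ to buyer $b$ before the surcharge $t_b$. Let $S_b$ be the set she buys, and let $u_b=\max_S(v_b(S)-q_b(S))$. The profit is $\Pi+\sum_bt_b(S_b)$, where $\Pi\ge0$ is the profit without surcharges. We claim that

$$W(\mathsf{opt})\le\sum_bu_b+\rho\,\Pi+\beta. \tag{9}$$

For $\eta>0$, replace each $b$ by a buyer who values a non-empty set $S$ at $q_b(S)+\eta$ if $S=S_b$, and at $q_b(S)-\eta$ otherwise. Run $A$ alone on these buyers. By induction, each sees the prices $q_b$ and buys $S_b$, so the welfare is at most $\Pi+m\eta$. Each values every set $S$ at no less than $v_b(S)-u_b-\eta$, so their optimal welfare is at least $W(\mathsf{opt})-\sum_bu_b-m\eta$. The guarantee of $A$ gives (9) as $\eta\to0$.

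Given the past, buyer $b$ responds to $t_b$ like a buyer with valuation $v_b-q_b$, whose largest value is $u_b\le U_{max}$. Hence $\mathbb E[u_b]\le\mu\,\mathbb E[t_b(S_b)]+\kappa$. Taking expectations in (9) finishes the proof. ∎

**Remark 6.2.** The schemes of Sections 4 and 5 assume an estimate $Z$, which the fictitious buyers need not respect. For these schemes, (9) is just inequality (2) for the capped curves, with $\rho=\alpha$ and with $\beta$ including the term $\epsilon Z/4$. That inequality holds whichever sets the buyers take, and copy $\ell_i+1$ remains unsold under surcharges. So Theorem 6.1 applies to these schemes as well.

# A The definition of $\ell_i$

In Section 4 of BGMS, $\ell_i$ counts the copies, up to $m$, that cost at most $Z$. We count those that cost at most $c_i(1)+Z$. The two definitions agree under the normalization $c_i(1)=0$ of their Section 5 and Appendix D. Without it, no deterministic algorithm satisfies the literal statement of their Theorem 4.2, as the following version of the standard doubling lower bound shows.

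Take one item, with $Z=2$, $\epsilon=\frac12$ and $M=2^T$. Let the first six copies cost $2$, the remaining copies up to $M$ cost $2+2^{-T}$, and all later copies cost $\infty$. The literal definition gives $\ell=\tau=6$ and no additive loss, so the claim is $W(\mathsf{alg})\ge W(\mathsf{opt})/48$.

Instance $t\in\{1,\dots,T\}$ has $T$ rounds of $M$ buyers each. In round $s\le t$ they have value $2+2^{s-T}$, and in later rounds they have value $0$. One final buyer has value $3$. Thus $U_{max}=1$ and $W_t(\mathsf{opt})\ge2^t-1\ge2^{t-1}$.

The algorithm sells the same number $y_s$ of copies in round $s$ of every instance $t\ge s$, and $\sum_sy_s\le M$. Since $W_t(\mathsf{alg})\le1+\sum_{s\le t}y_s2^{s-T}$, we obtain

$$\sum_t2^{-t}\,W_t(\mathsf{alg})\le3,\qquad\sum_t2^{-t}\,W_t(\mathsf{opt})\ge T/2 .$$

This contradicts the claim for $T>288$.
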